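# The Performance Limit of Adaptive Networks: Constant-Factor Optimal Tracking on Every Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

Agents on a graph take noisy, partial linear measurements of a drifting vector in $\mathbb R^M$ and talk to their neighbors once per sample. We determine, up to a universal constant, the smallest steady-state error covariance that each agent can achieve. It is given by an explicit formula involving the Fisher information in the balls around that agent.

The lower bound holds for all algorithms, even with unlimited bandwidth. It is attained, at all agents and in all directions at once, by a stable linear strategy in which each agent broadcasts at most $2M$ numbers per step. The constant does not depend on the graph, its size, the dimension, the sensors or the drift.

We extend the result to the LMS model with random regressors and to mean-reverting drift. We also show that consensus, diffusion and the standard primal-dual methods can miss the limit by an unbounded factor, however they are tuned.

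## 1. Introduction

Towfic and Sayed [1] asked whether primal-dual methods improve networks that learn continuously from streaming data. They found that the Arrow–Hurwicz and augmented Lagrangian methods are less stable and less accurate than diffusion. They also found that Arrow–Hurwicz can fail when each agent sees only part of the unknown vector.

A more basic question lies behind such comparisons. *How well can a given network track a drifting parameter, and can a stable algorithm with short messages do that well?* We answer it up to a universal constant.

### 1.1 Model

Let $G$ be a connected undirected graph on $N$ agents, and let $B(k,r)$ be the set of agents within $r$ hops of $k$. We use the standard random-walk model of tracking:
$$
w_0=0,\qquad w_t=w_{t-1}+q_t\in\mathbb R^M,\qquad y_{k,t}=H_kw_t+n_{k,t}.
$$
Here $q_t\sim N(0,Q)$ with $Q\succ0$, $n_{k,t}\sim N(0,I)$, and all these vectors are independent.

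Put $J_k=H_k^\top H_k$. As in the partial observation model of [1], we assume only that $\sum_kJ_k\succ0$. By passing to a sufficient statistic, we may assume that $H_k$ has $\operatorname{rank}J_k\le M$ rows.

In step $t$ of a *strategy*, each agent $k$ observes $y_{k,t}$, broadcasts one message to its neighbors, receives their messages, and outputs $\hat w_{k,t}$. Write
$$
e_{k,t}=w_t-\hat w_{k,t},\qquad \mathrm{MSE}_{k,t}=\mathbb E\,e_{k,t}e_{k,t}^\top .
$$
The trace of this matrix is the usual mean-square deviation.

A strategy is *linear* if its messages and outputs are linear in the data, with deterministic coefficients. A linear strategy cannot pack several real numbers into the digits of one, so its message length is meaningful. Let
$$
\xi_t=\big(Q^{-1/2}(w_t-w_{t-1}),\ (y_{k,t}-H_kw_t)_k\big).
$$
A linear strategy is *stable* if, for all sequences $w$ and $y$,
$$
e_{k,t}=\sum_{s=1}^tG_k(t,s)\,\xi_s,\qquad \|G_k(t,s)\|\le c\rho^{\,t-s},\tag{1}
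$$
for some $c<\infty$ and $\rho<1$.

### 1.2 Results

Define
$$
S_k(r)=\sum_{\ell\in B(k,r)}J_\ell,\qquad
\boxed{\ \Lambda_k=S_k(1)+\sum_{r=1}^\infty\big(S_k(r)^{-1}+r^2Q\big)^{-1}\ }\tag{2}
$$
For singular $S$, the summand means $S(I+r^2QS)^{-1}$. The series converges, and its sum is positive definite. Below, $o(1)$ is a matrix that tends to zero as $t\to\infty$.

**Theorem 1.** *The following hold for every $G$, $M$, $Q$ and $(H_k)$, simultaneously at all agents $k$.*

*(a) Every strategy, even a nonlinear one with unlimited messages, satisfies*
$$\mathrm{MSE}_{k,t}\succeq\tfrac12\Lambda_k^{-1}-o(1).$$

*(b) There is a stable, linear, time-invariant, finite-memory strategy in which each agent broadcasts at most $400M$ numbers per step and*
$$\mathrm{MSE}_{k,t}\preceq110\,\Lambda_k^{-1}+o(1).$$

*(c) For every integer $1\le m\le M$, there is a stable, linear, periodic strategy in which agent $k$ broadcasts at most $\operatorname{rank}J_k+m$ numbers per step and*
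$$\mathrm{MSE}_{k,t}\preceq 5\cdot10^4\,\frac Mm\,\Lambda_k^{-1}+o(1).$$

Taking $m=M$ shows that two vectors per step, twice the traffic of diffusion, are within a universal constant of unlimited bandwidth. The order $M/m$ in (c) cannot be improved in general by linear strategies (Section 7).

As an example, take $M=1$, $J_k=1$ and $Q=q\le1$. Formula (2) gives the following orders for the optimal error.

| Network | Optimal error |
|---|---|
| One agent | $q^{1/2}$ |
| Fixed graph, $q\to0$ | $(q/N)^{1/2}$ |
| $d$-dimensional grid of side at least $q^{-1/(d+2)}$, $d$ fixed | $q^{(d+1)/(d+2)}$ |

The next theorem covers the data model of [1]. Agent $k$ observes a random row vector $u_{k,t}$ and the scalar
$$d_{k,t}=u_{k,t}w_t+v_{k,t},\qquad v_{k,t}\sim N(0,\sigma_k^2),\quad \sigma_k>0.$$
All regressors, noises and drift increments are independent, and each agent's regressors are identically distributed. Let $R_k=\mathbb E\,u_{k,t}^\top u_{k,t}$, which may be singular. Assume that $\mathbb E(u_{k,t}x)^4\le\kappa\,(x^\top R_kx)^2$ for all $x$. Gaussian regressors satisfy this with $\kappa=3$.

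**Theorem 2 (LMS networks).** *Put $J_k=R_k/\sigma_k^2$, assume $\sum_kJ_k\succ0$, and let*
$$\nu=\max_k\operatorname{tr}\big[(Q^{1/2}J_kQ^{1/2})^{1/2}\big].$$
*The lower bound of Theorem 1(a) holds unchanged. The upper bounds in (b) and (c), multiplied by $2+\kappa^2\nu^2$, are attained with the same message lengths.*

The extra factor does not involve the graph. It is at most $2+\kappa^2$ when the drift is slow enough that $\nu\le1$. Mean-square stability requires no condition on the topology.

**Theorem 3 (mean-reverting drift).** *In the model of Section 1.1, let $w_t=Fw_{t-1}+q_t$ and suppose that*
$$K=\sup_{|\zeta|>1}\big\|(\zeta-1)(\zeta I-Q^{-1/2}FQ^{1/2})^{-1}\big\|<\infty .$$
*Add $J_0=(I-F)^\top Q^{-1}(I-F)$ to every $S_k(r)$ in (2), and assume only that $J_0+\sum_kJ_k\succ0$. Then (a) holds with $1/4$ in place of $1/2$. The upper bounds in (b) and (c), multiplied by $5K^2$, are attained with the same message lengths.*

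For $F=\alpha I$ with $0\le\alpha\le1$ we have $K\le2$, so the constants are again universal.

Finally, consider the standard algorithms with $M=1$ and $H_k=1$. This is also the LMS model with regressors $\pm1$. Call a linear strategy *LMS-consistent* if there is a $\mu>0$ such that, whenever all agents are fed the same sequence $y_t$, each outputs
$$\hat w_t=\hat w_{t-1}+\mu(y_t-\hat w_{t-1}).$$
Consensus, diffusion, Arrow–Hurwicz, augmented Lagrangian and exact diffusion [1, 4] are all LMS-consistent when started from zero with a common step size. This holds for all combination weights and penalty parameters, because their coupling terms vanish when the agents agree.

**Proposition 4.** *Let $Q=q\le1/2$, and let $G$ be a complete binary tree with $N\ge1/q$. Every LMS-consistent strategy has $\liminf_t\mathrm{MSE}_{k,t}\ge q^{2/3}/16$ at every agent. In contrast, $\Lambda_k^{-1}\le4q\lceil\log_2(1/q)\rceil$.*

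### 1.3 Previous work and what is new

**Adaptive networks.** On a fixed graph, diffusion matches centralized stochastic gradient descent to first order as the step size tends to zero [2, 3]. Yuan, Alghunaim, Ying and Sayed [4] bounded the next-order terms for diffusion and exact diffusion in terms of the spectral gap. Tracking has been analyzed for particular algorithms, for example in [5]. These results do not identify the best possible tracking error when drift and propagation delay compete.

**Decentralized stochastic optimization.** The recent rates of Kluger, Attia and Koren [6] and of Sun and Yuan [7] concern a fixed objective and are stated through the spectral gap. The rate in [6] is optimal up to logarithms for linear-span algorithms, with a lower bound on path networks.

**Distributed Kalman filtering.** Known results optimize the gains within a chosen architecture [8, 9, 10], or approach the centralized filter as the number of exchanges per sample grows [11].

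**Aggregation of estimates.** Dasaratha, Golub and Hak [12] study agents who optimally combine their neighbors' estimates of a changing state. They prove near-optimality on large random networks under a signal diversity condition. Without that condition the loss can be unbounded.

**Unlimited-bandwidth benchmarks.** Chiuso and Schenato [13] use such a benchmark for filtering with packet loss. Carpentiero, Scala, Matta and Sayed [14] evaluate it on general graphs for testing a fixed hypothesis, with unrestricted messages.

The benchmark itself is therefore not new. Our contributions are its evaluation (2) and, above all, its attainability with short messages. Reaching it by forwarding raw data takes up to $NM$ numbers per message. To our knowledge, no strategy with message length independent of $N$ was known to come within a constant factor of it on all graphs.

### 1.4 Outline of the proof

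The strategy has two layers.

The first layer computes selected scalar sums of measurements over balls, which we call *streams*. This resembles the sparse covers of Awerbuch and Peleg [15], whose radius or overlap grows with $N$. We avoid that growth by asking for less. For each ball and each direction, *some* agent in the ball must receive nearly all of the ball's useful information in that direction. A potential argument then bounds each agent's load by $O(M)$, summed over all radii.

The second layer is a diffusion step with matrix weights. As in [12], the weights come from Brouwer's theorem.

The layers are joined by a round-trip argument. An estimate can travel from $k$ to another agent, absorb that agent's streams, and return. This gives a Riccati inequality that controls the *square* of the covariance at $k$. The resulting bounds can be summed over all radii without a logarithmic loss.

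## 2. Preliminaries

The substitution $w\mapsto Q^{-1/2}w$ preserves all three theorems. **We assume $Q=I$ until Section 9.**

To prepare for Theorem 3, we prove Theorem 1 with an optional *public sensor* $y_{0,t}=H_0w_t+n_{0,t}$, which every agent sees immediately. Its information $J_0=H_0^\top H_0$ is added to each $S_k(r)$, and its noise is included in $\xi_t$. We require only that $J_0+\sum_kJ_k\succ0$.

For $S\succeq0$ and real $r>0$, let $E_r(S)=S(I+r^2S)^{-1}$. Then
$$
x^\top E_r(S)x=\min_{f+z=x}\big\{f^\top Sf+|z|^2/r^2\big\},\tag{3}
$$
and the minimizer is $f=(I+r^2S)^{-1}x$. It follows that $E_r(S)$ is monotone in $S$, and that
$$
E_r(S)\preceq S,\qquad E_r(S)\preceq r^{-2}I,\qquad E_j(S)\succeq(r/j)^2E_r(S)\quad(j\ge r).\tag{4}
$$
Write
$$E_{k,r}=E_r(S_k(r)),\qquad \Lambda_k'=\sum_{r\ge1}E_{k,r}.$$
Then $\Lambda_k=S_k(1)+\Lambda'_k$ and $0\prec\Lambda_k'\preceq2I$.

We also use the Kalman update identity. If $\Pi\succ0$, $c>0$ and $\Gamma=\Pi U^\top(U\Pi U^\top+I/c)^{-1}$, then
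$$
(I-\Gamma U)\Pi(I-\Gamma U)^\top+\Gamma\Gamma^\top/c=(\Pi^{-1}+c\,U^\top U)^{-1}.\tag{5}
$$

## 3. The lower bound

Fix $k$. The measurement $y_{\ell,t-s}$ of an agent $\ell$ can influence $\hat w_{k,t}$ only if $\ell\in B(k,s+1)$. Let $\Omega_t$ be the posterior precision of $w_t$ given all such measurements and the public ones. Then $\mathrm{MSE}_{k,t}\succeq\Omega_t^{-1}$.

A marginal Gaussian precision is a Schur complement of the joint precision. Therefore
$$
x^\top\Omega_tx=\min_{x_0=x,\ x_t=0}\ \sum_{s=0}^{t-1}\Big(x_s^\top S_k(s+1)x_s+|x_s-x_{s+1}|^2\Big).\tag{6}
$$

We construct a test path. Let $x=f_r+z_r$ attain (3) for $E_{k,r}$. For $s\ge1$ define probability weights
$$\pi_s(r)=\frac{s}{r(r-1)}\,\mathbf 1_{r>s},$$
and put $\pi_0=0$. Set
$$x_s=x-\sum_{r\ge2}\pi_s(r)z_r .$$
Then $x_0=x$, and $x_s=\sum_r\pi_s(r)f_r$ for $s\ge1$.

**Measurement terms.** Use convexity, the monotonicity of $S_k(\cdot)$, and $\sum_s\pi_s(r)=1/2$. They give
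$$
\sum_{s\ge1}x_s^\top S_k(s+1)x_s\le\frac12\sum_{r\ge2}f_r^\top S_k(r)f_r .
$$

**Increments.** For $s\ge1$ we have $x_{s-1}-x_s=\sum_rh_r(s)z_r$, where
$$
h_r(s)=\pi_s(r)-\pi_{s-1}(r)=
\begin{cases}\dfrac1{r(r-1)},&1\le s<r,\\[2mm]-1/r,&s=r,\\ 0,&s>r.\end{cases}
$$
These sequences are the classical Helmert contrasts. They are orthogonal, because $h_r$ sums to zero and $h_{r'}$ is constant on the support of $h_r$ when $r'>r$. Also $\|h_r\|^2=1/(r(r-1))\le2/r^2$. Hence
$$
\sum_{s\ge1}|x_{s-1}-x_s|^2\le2\sum_{r\ge2}|z_r|^2/r^2 .
$$

The infinite path therefore costs at most $2x^\top\Lambda_kx$.

For large $r$, $S_k(r)$ is a fixed positive definite matrix. So $f_r\to0$ and $x_s\to0$, uniformly over unit vectors $x$. Ending the path with $x_t=0$ adds at most $|x_{t-1}|^2$ to its cost. Thus $\Omega_t\preceq2\Lambda_k+o(1)$, which proves Theorem 1(a). ∎

## 4. The first layer: streams

Stack all measurements as $y_t=Hw_t+n_t$, in a Euclidean space $\mathcal Y$. For a subspace $\mathcal W\subseteq\mathcal Y$ define
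$$\mathcal I(\mathcal W)=H^\top\operatorname{Proj}_{\mathcal W}H .$$
Let $\mathcal Y_{k,r}$ be the coordinate subspace of the sensors in $B(k,r)$ and the public sensor. Then $\mathcal I(\mathcal Y_{k,r})=S_k(r)$.

A *stream* with center $k$ and integer radius $r\ge1$ is a vector $a\in\mathcal Y_{k,r}$. Its *members* are the agents of $B(k,r)$. Its *value* at time $s$ is the scalar $a^\top y_s$.

**Lemma 5.** *Every member of a stream of radius $r$ can learn $a^\top y_s$ by step $s+2r$, for every $s$. The protocol is linear and time-invariant, and each member broadcasts at most two numbers per step.*

*Proof.* Take a breadth-first tree of $B(k,r)$ rooted at $k$. At step $s+r-j$, each agent $\ell$ of depth $j\ge1$ broadcasts its own term $a_\ell^\top y_{\ell,s}$ plus the partial sums that its children sent in the previous step. The root adds its own term and the public term. For $0\le j<r$, agents of depth $j$ broadcast the total at step $s+r+j$. These operations are pipelined over $s$. ∎

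Fix an integer $\bar r$ so large that
$$I/\bar r\preceq\Lambda_k'/50\quad\text{for all }k.\tag{7}$$
Given a family of streams, let $\mathcal W_{v,r}$ be the span of the public coordinates and of the streams of radius at most $r$ that have $v$ as a member. Put $T_{v,r}=\mathcal I(\mathcal W_{v,r})$.

**Lemma 6 (covering).** *For every $\eta>0$ there is a family of streams of radii at most $\bar r$ with the following properties.*

*(i) Each agent is a member of at most $M/\eta$ streams in total.*

*(ii) For every agent $k$, every $1\le r\le\bar r$ and every $x\in\mathbb R^M$, some $v\in B(k,r)$ satisfies*
$$x^\top E_{k,r}\,x\le x^\top E_r(T_{v,r})\,x+\eta|x|^2/r^2 .$$

*(iii) $T_{v,r}\preceq S_k(3r)$ whenever $v\in B(k,r)$.*

*Proof.* We use the identity
$$
x^\top E_r(\mathcal I(\mathcal W))x=\max_{a\in\mathcal W}\big\{2a^\top Hx-|a|^2-r^2|H^\top a|^2\big\}.\tag{8}
$$
To verify it, let the columns of $O$ be an orthonormal basis of $\mathcal W$, and put $U=O^\top H$. The maximum equals $x^\top U^\top(I+r^2UU^\top)^{-1}Ux$, which is $x^\top E_r(U^\top U)x$.

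Start with each $\mathcal W_v$ equal to the span of the public coordinates. Run stages $r=1,\dots,\bar r$ in increasing order. In stage $r$, repeat the following operation for as long as possible.

> Find an agent $k$ and a unit vector $x$ such that
> $$x^\top\big[E_{k,r}-E_r(\mathcal I(\mathcal W_v))\big]x>\eta/r^2\quad\text{for every }v\in B(k,r).$$
> Let $a$ attain (8) for $\mathcal W=\mathcal Y_{k,r}$. Create the stream $a$ with center $k$ and radius $r$. Replace $\mathcal W_v$ by $\mathcal W_v+\mathbb Ra$ for every $v\in B(k,r)$.

During stage $r$, give agent $v$ the potential
$$
\Phi_v=r^2\operatorname{tr}E_r(\mathcal I(\mathcal W_v))=\sum_{i=1}^M\frac{r^2\lambda_i}{1+r^2\lambda_i}\in[0,M],
$$
where the $\lambda_i$ are the eigenvalues of $\mathcal I(\mathcal W_v)$. This is the effective dimension familiar from ridge regression. It does not decrease when a new stage begins.

Suppose that $v$ is a member of a newly created stream. The matrix $E_r(\mathcal I(\mathcal W_v))$ increases in the semidefinite order. By (8), its quadratic form at $x$ becomes at least $x^\top E_{k,r}x$, an increase of more than $\eta/r^2$. Its trace increases by at least as much, so $\Phi_v$ increases by more than $\eta$. This proves termination and (i).

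Property (ii) is the stopping condition of stage $r$.

For (iii), a stream of radius at most $r$ with member $v$ involves only the public sensor and agents in $B(v,2r)\subseteq B(k,3r)$. Hence $\mathcal W_{v,r}\subseteq\mathcal Y_{k,3r}$. ∎

From now on, fix such a family with $\eta=1/192$. The matrices $T_{v,r}$ refer to this family.

We also run $M$ *global streams*, namely the columns of $H$. They have an arbitrary center and radius $D=\max(1,\operatorname{diam}G)$, and they deliver $H^\top y_s$ to every agent.

## 5. The second layer: fusion

At step $t$, agent $k$ broadcasts its stream traffic, $y_{k,t}$ and $\hat w_{k,t-1}$. The number of scalars is at most
$$2(192M+M)+2M\le400M.$$

**Lemma 7 (fusion).** *There are matrices $P_k\succ0$ such that*
$$P_k\preceq P_\ell+I\quad\text{for adjacent }k,\ell,\tag{9}$$
$$S_k(1)\preceq P_k^{-1},\tag{10}$$
$$P_v\preceq\big((P_v+rI)^{-1}+rT_{v,r}\big)^{-1}+(3r-1)I\qquad(1\le r\le\bar r).\tag{11}$$
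*For every $\delta>0$, some stable, linear, time-invariant, finite-memory strategy with the above messages achieves $\mathrm{MSE}_{k,t}\preceq P_k+\delta I+o(1)$ for all $k$.*

*Proof.* **Step 1: the inputs.** Let $L=\max(3\bar r,2D)$. Stack the following quantities into a vector $g_{k,t}$. All are known to agent $k$ when it forms its output at step $t$.

- Its neighbors' estimates $\hat w_{\ell,t-1}$, and its own estimates $\hat w_{k,t-j}$ for $1\le j\le L$.
- The measurements $y_{\ell,t}$ for $\ell\in B(k,1)$, and $y_{0,t-j}$ for $0\le j\le L$.
- For each stream of which it is a member, the values at times $t-j$ for $2r\le j\le L$, where $r$ is the radius of the stream.

Let
$$Z_t=(e_t,\dots,e_{t-L+1},\ \xi_t,\dots,\xi_{t-L+1}),$$
where $e_t$ stacks the errors of all agents. Since $w_{t-j}=w_t-q_t-\dots-q_{t-j+1}$, we can write
$$g_{k,t}=V_kw_t+\omega_{k,t}.$$
Here $V_k$ is a fixed matrix of full column rank, and $\omega_{k,t}$ is a fixed linear function of $(Z_{t-1},\xi_t)$.

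Call a matrix $W$ *admissible* for $k$ if $WV_k=I$. The strategy will be $\hat w_{k,t}=W_kg_{k,t}$ for suitable admissible $W_k$.

**Step 2: a fixed point.** Fix $0<\varepsilon\le1$. For the design only, perturb each input by $\sqrt\varepsilon\,\chi_{k,t}$, where the $\chi_{k,t}$ are independent standard Gaussian vectors. The errors then obey
$$e_{k,t}=-W_k(\omega_{k,t}+\sqrt\varepsilon\,\chi_{k,t}).\tag{12}$$

One admissible rule outputs $(H^\top H)^{-1}H^\top y_{t-2D}$, using the global streams. Its error depends only on the $\xi$'s and the perturbation. Its mean-square error is at most some $c_0<\infty$ that does not depend on $k$ or $\varepsilon$.

Let $\mathcal C$ be the set of positive semidefinite matrices, indexed like $\operatorname{Cov}Z_t$, such that:

- the whole block belonging to the $\xi$'s is the identity;
- each diagonal block belonging to an error $e_{k,t-j}$ has trace at most $c_0$.

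This set is nonempty, compact and convex.

Suppose that $\operatorname{Cov}Z_{t-1}=X\in\mathcal C$, and that $\xi_t$ and $\chi_t$ are fresh independent standard Gaussian vectors. Put
$$
C_k=\operatorname{Cov}\omega_{k,t}+\varepsilon I\succ0,\qquad W_k=(V_k^\top C_k^{-1}V_k)^{-1}V_k^\top C_k^{-1}.
$$
By the Gauss–Markov theorem,
$$W_kC_kW_k^\top\preceq WC_kW^\top\quad\text{for every admissible }W.\tag{13}$$
In particular, the new error covariance has trace at most $c_0$. So $X\mapsto\operatorname{Cov}Z_t$ is a continuous map of $\mathcal C$ into itself. By Brouwer's theorem it has a fixed point.

Freeze the corresponding weights, and run (12) from a centered Gaussian $Z_0$ with that covariance. Then $P_k^\varepsilon=\operatorname{Cov}e_{k,t}$ does not depend on $t$, and (13) holds at every step.

**Step 3: stability.** Recursion (12) has the form
$$
e_t=\sum_{j=1}^LA_je_{t-j}+\sum_{j=0}^LA'_j\xi_{t-j}-\sqrt\varepsilon\,\mathbf W\chi_t,\qquad \mathbf W=\operatorname{diag}(W_k).
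$$
Let $(\Psi_n)$ be the impulse response of its autoregressive part. The perturbations are independent of the other inputs, and $\operatorname{Cov}e_t$ is constant. Therefore $\sum_n\Psi_n\mathbf W\mathbf W^\top\Psi_n^\top$ converges.

Admissibility gives $\mathbf W\mathbf W^\top\succ0$, so $\Psi_n\to0$. Initial conditions act as a forcing during the first $L$ steps, so every solution of the homogeneous recursion tends to zero. The companion matrix thus has spectral radius less than one.

Now remove the perturbations and set all variables at times $t\le0$ to zero. The resulting strategy satisfies (1). The effect of the initial condition vanishes, and removing an independent noise can only reduce a covariance. Hence
$$\mathrm{MSE}_{k,t}\preceq P_k^\varepsilon+o(1).$$
By Section 3, it follows that $P_k^\varepsilon\succeq\frac12\Lambda_k^{-1}$.

The traces of the $P_k^\varepsilon$ are at most $c_0$. We may therefore choose a sequence $\varepsilon\to0$ along which $P_k^\varepsilon\to P_k\succ0$ for all $k$. This proves the last assertion of the lemma.

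**Step 4: the inequalities.** We apply (13) to three admissible rules in the perturbed process, at a time $t>L$. The weights $W$ of each rule are continuous functions of the bounded matrices $P_k^\varepsilon$. Their perturbation cost $\varepsilon WW^\top$ therefore vanishes in the limit, and we omit it.

*First rule.* Copy $\hat w_{\ell,t-1}$. The error covariance is $P_\ell^\varepsilon+I$, which gives (9).

*Second rule.* Update $\hat w_{k,t-1}$ with the current measurements of $B(k,1)$ and of the public sensor. By (5), in the limit,
$$P_k\preceq\big((P_k+I)^{-1}+S_k(1)\big)^{-1}.$$
This gives (10).

*Third rule.* At agent $v$, put $\tau=t-3r$. Let the columns of $O$ be an orthonormal basis of $\mathcal W_{v,r}$, and let $U=O^\top H$, so that $U^\top U=T_{v,r}$. From $g_{v,t}$ the agent can form
$$
\bar y=\frac1r\sum_{j=1}^rO^\top y_{\tau+j}
=U\Big(w_\tau+\sum_{j=1}^{3r}\alpha_jq_{\tau+j}\Big)+\bar n .
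$$
Here $\alpha_j=\max\{0,(r-j+1)/r\}$ and $\operatorname{Cov}\bar n=I/r$.

For any $\Gamma$, the rule $(I-\Gamma U)\hat w_{v,\tau}+\Gamma\bar y$ is admissible. Its error is a sum of uncorrelated terms:
$$
(I-\Gamma U)e_{v,\tau}+\sum_{j=1}^{3r}(I-\alpha_j\Gamma U)q_{\tau+j}-\Gamma\bar n .
$$
Since $I-\alpha_j\Gamma U=\alpha_j(I-\Gamma U)+(1-\alpha_j)I$, convexity gives
$$
(I-\alpha_j\Gamma U)(I-\alpha_j\Gamma U)^\top\preceq\alpha_j(I-\Gamma U)(I-\Gamma U)^\top+(1-\alpha_j)I .
$$
Also $1\le\sum_j\alpha_j\le r$. The error covariance is therefore at most
$$
(I-\Gamma U)(P_v^\varepsilon+rI)(I-\Gamma U)^\top+\Gamma\Gamma^\top/r+(3r-1)I .
$$
Choose $\Gamma$ as in (5), with $\Pi=P_v^\varepsilon+rI$ and $c=r$. Letting $\varepsilon\to0$ gives (11). ∎

## 6. Proof of Theorem 1(b)

**Lemma 8 (round trip).** *If $1\le r\le\bar r$ and $v\in B(k,r)$, then*
$$E_r(T_{v,r})\preceq32\,(P_k^2+16r^2I)^{-1}.$$

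*Proof.* Write $P=P_k$, $T=T_{v,r}$ and $\Pi=P+2rI$. Applying (9) along a shortest path, in both directions, gives $P\preceq P_v+rI$ and $P_v\preceq P+rI$. Together with (11), this yields
$$P\preceq(\Pi^{-1}+rT)^{-1}+(4r-1)I.$$

Add a small positive multiple of $I$ to $T$, small enough that this inequality still holds with $4r$ in place of $4r-1$. Since $E_r$ is monotone, it suffices to prove the lemma for this invertible $T$. By the matrix inversion lemma,
$$
\Pi-6rI\preceq(\Pi^{-1}+rT)^{-1}=\Pi-\Pi\big(\Pi+(rT)^{-1}\big)^{-1}\Pi .
$$
Thus $\Pi\big(\Pi+(rT)^{-1}\big)^{-1}\Pi\preceq6rI$. Invert both sides and multiply by $\Pi$ on the left and right:
$$\Pi+(rT)^{-1}\succeq\Pi^2/(6r).$$
Consequently
$$
T^{-1}+4r^2I\ \succeq\ \tfrac16\big(P^2-2rP+16r^2I\big)\ \succeq\ \tfrac18\big(P^2+16r^2I\big).
$$
The last step uses $8rP\preceq P^2+16r^2I$. Finally,
$$E_r(T)=(T^{-1}+r^2I)^{-1}\preceq4\,(T^{-1}+4r^2I)^{-1}\preceq32\,(P^2+16r^2I)^{-1}.\qquad∎$$

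The bound in Lemma 8 does not depend on $v$. This is why Lemma 6 may use a different agent for each direction. The next lemma moves the additive error of Lemma 6 to a larger radius.

**Lemma 9.** *For every $k$ and $1\le r\le\bar r$,*
$$E_{k,r}\preceq128\,(P_k^2+16r^2I)^{-1}+6\,E_{k,24r}.$$

*Proof.* Write $\|x\|_A^2=x^\top Ax$. Given $x$, let $x=f+z$ attain (3) for $E_{k,24r}$.

Apply Lemma 6(ii) to $z$. Let $v$ be the resulting agent, and put $\bar E=E_r(T_{v,r})$. By (4) and Lemma 6(iii), both $E_{k,r}$ and $\bar E$ are at most $S_k(24r)$. Therefore
$$
\begin{aligned}
\|x\|^2_{E_{k,r}}&\le2\|f\|^2_{E_{k,r}}+2\|z\|^2_{E_{k,r}}\\
&\le2\|f\|^2_{E_{k,r}}+2\|z\|^2_{\bar E}+\frac{|z|^2}{96r^2}\\
&\le2\|f\|^2_{E_{k,r}}+4\|f\|^2_{\bar E}+4\|x\|^2_{\bar E}+\frac{6|z|^2}{(24r)^2}\\
&\le4\|x\|^2_{\bar E}+6\|x\|^2_{E_{k,24r}} .
\end{aligned}
$$
Now apply Lemma 8 to $\bar E$. ∎

We sum Lemma 9 over $r\le\bar r$, using three estimates.

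First, for every $p>0$,
$$\sum_{r\ge1}\frac1{p^2+16r^2}\le\int_0^\infty\frac{dr}{p^2+16r^2}=\frac\pi{8p}.$$
Diagonalizing $P_k$ shows that the first terms on the right sum to at most $16\pi P_k^{-1}$.

Second, by (4) and the monotonicity of $S_k(\cdot)$,
$$
\sum_{j=24r}^{24r+23}E_{k,j}\succeq(24r)^2\Big(\frac1{24r}-\frac1{24r+24}\Big)E_{k,24r}\succeq12\,E_{k,24r}.
$$
Hence $6\sum_rE_{k,24r}\preceq\Lambda_k'/2$.

Third, (4) and (7) give $\sum_{r>\bar r}E_{k,r}\preceq I/\bar r\preceq\Lambda_k'/50$.

Together these yield
$$\big(1-\tfrac1{50}-\tfrac12\big)\Lambda_k'\preceq16\pi P_k^{-1},$$
so $\Lambda_k'\preceq105P_k^{-1}$. Adding (10) gives $\Lambda_k\preceq106P_k^{-1}$, that is,
$$P_k\preceq106\,\Lambda_k^{-1}.$$
In Lemma 7, choose $\delta$ with $\delta I\preceq4\Lambda_k^{-1}$ for all $k$. This proves Theorem 1(b). ∎

## 7. Shorter messages

### Proof of Theorem 1(c)

Let $b=\lceil400M/m\rceil\le401M/m$. The subsampled process $(w_{jb})_j$ is a random walk with increment covariance $bI$. Run the strategy of part (b) for this process, on the measurements $y_{k,jb}$. Send its $j$th message during steps $jb,\dots,jb+b-1$, using $m$ numbers per step.

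By (4), $E_{r\sqrt b}(S)\succeq E_r(S)/b$. So the matrix (2) for the subsampled problem is at least $\Lambda_k'/b$. The $j$th output therefore estimates $w_{jb}$ with error covariance at most $110b(\Lambda_k')^{-1}+o(1)$.

At times $(j+1)b\le t<(j+2)b$, use this output as a preliminary estimate of $w_t$. For $t<2b$, use zero. The intervening drift adds at most $2bI\preceq4b(\Lambda_k')^{-1}$. The preliminary error covariance is thus at most $\Pi+o(1)$, where $\Pi=114b(\Lambda_k')^{-1}$.

Each agent also broadcasts its current measurement, which takes $\operatorname{rank}J_k$ numbers. Update the preliminary estimate with the current measurements of $B(k,1)$ and of the public sensor. Using the gain in (5) for this $\Pi$ and $c=1$, we obtain
$$
\mathrm{MSE}_{k,t}\preceq\Big(\frac{\Lambda_k'}{114b}+S_k(1)\Big)^{-1}+o(1)\preceq114b\,\Lambda_k^{-1}+o(1).
$$
Since $114\cdot401<5\cdot10^4$, this is the stated bound. Property (1) is inherited from the subsampled strategy. ∎

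### The factor $M/m$ is necessary

Take the path $1-2-3$ with $Q=J_1=I$ and $J_2=J_3=0$. The term $r=2$ in (2) gives $\operatorname{tr}\Lambda_3^{-1}\le5M$.

Consider a linear strategy in which agent 2 sends $m\le M/2$ numbers per step. Put $n=\lfloor M/(2m)\rfloor$ and let $t>n$. Given the entire history up to time $t-n$, the covariance of $w_t$ is $nI$.

Agent 3 then receives at most $nm\le M/2$ further jointly Gaussian scalars. Conditioning on them subtracts a positive semidefinite matrix that has rank at most $M/2$ and is at most $nI$. Hence
$$\operatorname{tr}\mathrm{MSE}_{3,t}\ge\frac{nM}2\ge\frac1{10}\Big\lfloor\frac M{2m}\Big\rfloor\operatorname{tr}\Lambda_3^{-1}.$$

## 8. Proofs of Theorems 2 and 3

**Lemma 10 (robustness).** *Feed a stable linear strategy with data for which the $\xi_s$ are centered and*
$$\operatorname{Cov}(\xi_1,\dots,\xi_t)\preceq\operatorname{diag}(\beta_1I,\dots,\beta_tI)\quad\text{for all }t.$$
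*If $\limsup_s\beta_s\le\beta$, then $\mathrm{MSE}_{k,t}$ is at most $\beta$ times its value in the Gaussian random-walk model, plus $o(1)$.*

*Proof.* By (1), the error covariance is at most $\sum_s\beta_sG_k(t,s)G_k(t,s)^\top$. In the Gaussian model it equals the same sum with $\beta_s=1$, which is bounded in $t$. Any finite set of initial terms contributes $o(1)$. ∎

### Proof of Theorem 2

**Lower bound.** Reveal all regressors to the agent. Conditionally on them the model is Gaussian. Formula (6) holds with $J_\ell$, at lag $s$, replaced by $u_{\ell,t-s}^\top u_{\ell,t-s}/\sigma_\ell^2$.

Insert the deterministic test path of Section 3 and take expectations. This gives $\mathbb E\,\Omega_t\preceq2\Lambda_k+o(1)$. Matrix inversion is operator convex, so
$$\mathrm{MSE}_{k,t}\succeq\mathbb E\,\Omega_t^{-1}\succeq(\mathbb E\,\Omega_t)^{-1}\succeq\tfrac12\Lambda_k^{-1}-o(1).$$

**Upper bound.** Each agent uses a private LMS filter to convert its samples into measurements with a fixed observation matrix.

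Fix an agent with $R_k\ne0$ and drop the index $k$. The regressors lie in the range of $R$ almost surely. We work in that subspace, where $R\succ0$. Put
$$A=\frac{R^{-1/2}}{\kappa\operatorname{tr}R^{1/2}},\qquad \phi_0=0,$$
and compute
$$
\phi_t=\phi_{t-1}+Au_t^\top(d_t-u_t\phi_{t-1}),\qquad
y_t=\sigma^{-1}R^{-1/2}\big[R\phi_{t-1}+u_t^\top(d_t-u_t\phi_{t-1})\big].
$$
Let $\theta_t$ be the projection of $w_t-\phi_{t-1}$ onto the range of $R$. Then
$$
y_t=\sigma^{-1}R^{1/2}w_t+n_t,\qquad n_t=\sigma^{-1}R^{-1/2}\big[(u_t^\top u_t-R)\theta_t+u_t^\top v_t\big].
$$

The vector $n_t$ has conditional mean zero given all drift increments, all earlier data, and the other agents' current data. So these noises are uncorrelated across agents and times, and uncorrelated with the drift.

Let $X_t=\mathbb E\,\theta_t\theta_t^\top$. The fourth-moment assumption and Cauchy–Schwarz give
$$\mathbb E\,(ux)^2(ux')^2\le\kappa\,(x^\top Rx)(x'^\top Rx').\tag{14}$$
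It follows that
$$\operatorname{Cov}n_t\preceq\big(1+\kappa\operatorname{tr}(RX_t)/\sigma^2\big)I.$$

The LMS recursion gives
$$X_{t+1}=\mathcal L(X_t)+\sigma^2ARA+I,\qquad \mathcal L(X)=\mathbb E\,(I-Au^\top u)X(I-Au^\top u)^\top.$$
Let $X\succeq0$. Apply (14) to the eigenvectors of $A$ and $X$, and use $\kappa\operatorname{tr}(AR)=1$:
$$
\begin{aligned}
\operatorname{tr}\big(A^{-1}\mathcal L(X)\big)&=\operatorname{tr}(A^{-1}X)-2\operatorname{tr}(RX)+\mathbb E\,(uAu^\top)(uXu^\top)\\
&\le\operatorname{tr}(A^{-1}X)-\operatorname{tr}(RX).
\end{aligned}
$$
Thus $\mathcal L$ preserves the semidefinite cone and contracts $\operatorname{tr}(A^{-1}\,\cdot)$ on it by a factor less than one. So $X_t$ converges, and its limit $X$ satisfies
$$
\operatorname{tr}(RX)\le\sigma^2\operatorname{tr}(AR)+\operatorname{tr}A^{-1}=\sigma^2/\kappa+\kappa(\operatorname{tr}R^{1/2})^2 .
$$
Since $\operatorname{tr}R^{1/2}\le\sigma\nu$, we obtain $\operatorname{Cov}n_t\preceq(2+\kappa^2\nu^2)I+o(1)$.

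Feed these measurements to the strategies of Theorem 1 designed for $H_k=\sigma_k^{-1}R_k^{1/2}$, and apply Lemma 10. ∎

### Proof of Theorem 3

Let $H_0=I-F$.

**Lower bound.** The posterior precision is given by (6), with the real sensors only and with increments $|x_s-Fx_{s+1}|^2$. We have
$$|x_s-Fx_{s+1}|^2\le2|x_s-x_{s+1}|^2+2|H_0x_{s+1}|^2 .$$
The cost of any path is therefore at most twice its cost in the random-walk model with public sensor $H_0$. Section 3 gives $\Omega_t\preceq4\Lambda_k+o(1)$.

**Upper bound.** Use the strategies of Theorem 1 for the random walk with public sensor $H_0$. Feed them the artificial public measurement $y_{0,t}=0$. The corresponding noise is
$$n_{0,t}=-H_0w_t=(w_{t+1}-w_t)-q_{t+1}.$$

The causal map from $(q_t)$ to $(w_t-w_{t-1})$ has transfer function $(\zeta-1)(\zeta I-F)^{-1}$. Its operator norm on $\ell^2$ is thus at most $K$. The map from $(q_t)$ to $(n_{0,t})$ then has norm at most $K+1$.

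Letting $\zeta\to\infty$ shows that $K\ge1$. The real sensor noises are independent of $(q_t)$. Hence
$$\operatorname{Cov}(\xi_1,\dots,\xi_t)\preceq\big(K^2+(K+1)^2\big)I\preceq5K^2I.$$
Lemma 10 completes the proof. ∎

## 9. Proof of Proposition 4

By linearity and independence, the mean-square error is the sum of a noise part and a drift part.

**Noise part.** The only measurements from time $t$ that can affect $\hat w_{k,t}$ are those of $B(k,1)$, which has at most four agents. By LMS-consistency their coefficients sum to $\mu$. The noise part is therefore at least $\mu^2/4$. If $\mu\ge1/2$, this is at least $1/16$ and the lower bound follows.

**Drift part.** Let $\mu<1/2$. Without noise, all agents see the same sequence $w_t$, so $e_t=(1-\mu)(e_{t-1}+q_t)$. The limiting variance is
$$\frac{q(1-\mu)^2}{1-(1-\mu)^2}\ge\frac q{8\mu}.$$
Considering the cases $\mu\ge q^{1/3}$ and $\mu<q^{1/3}$ shows that $\mu^2/4+q/(8\mu)\ge q^{2/3}/8$.

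**The limit.** In a complete binary tree, $|B(k,2j)|\ge\min(N,2^j)$. Indeed, if $k$ has height at least $j$, it has $2^j$ descendants at distance $j$. Otherwise the ball contains the subtree of the ancestor of $k$ of height $j$, or the whole tree if there is no such ancestor.

Hence $S_k(r)\ge1/q$ for $r\ge r_0=2\lceil\log_2(1/q)\rceil$, and
$$\Lambda_k\ge\sum_{r\ge r_0}\frac1{2qr^2}\ge\frac1{2qr_0}.\qquad∎$$

## 10. Scope

These results identify what is achievable. The coefficients of our strategies are designed offline from the graph and the model statistics, as in steady-state Kalman filtering. We make no claim that this design is computationally efficient. Local memory is finite but depends on the instance, and the constants have not been optimized.

The proof uses two-way links, both to build streams and in the round trip. Directed graphs, unknown statistics, and dynamics outside Theorem 3, such as integrated or exponentially unstable drift, are not covered.
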